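\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{A Single-Shot Receiver for Quaternary Phase-Shift Keyed Coherent States beyond the Limit of Passive Optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the discrimination of quaternary phase-shift keyed coherent states of mean photon number $N$ without feedback. The error of the three-arm receiver implemented by DiMario \emph{et al.} ideally decays as $e^{-4N/5}$. We prove that $4/5$ is the largest exponent attainable by any fixed arrangement of beam splitters, displacements and photon counters. We then construct a receiver that exceeds this limit, still without feedback. With 3~dB of squeezing and ideal devices, its error is at most $2e^{-0.925N}$. We also lower the interference visibility needed to outperform ideal heterodyne detection. The three-arm receiver fails to do so at visibility $0.995$, whereas a passive receiver with four efficient number-resolving detectors has a larger exponent than heterodyne detection at visibility $0.98$. No passive receiver has a larger one at $0.95$.
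\end{abstract}

\maketitle

\section{Introduction}

Coherent states overlap, so a receiver that must identify one of them will sometimes be wrong \cite{helstrom}. The error of a good receiver falls exponentially with the mean photon number $N$. The \emph{error exponent} $E=\lim_{N\to\infty}(-\ln P_E)/N$ then determines the energy needed for a small error probability $P_E$.

For two states, Kennedy's receiver reaches the exponent of the Helstrom bound with one fixed displacement and one detector \cite{kennedy}, and feedback gives the bound itself \cite{dolinar}. Squeezing improves the fixed receiver for weak signals \cite{takeoka}, and photon number resolution protects it against imperfect interference \cite{dimarioPRL}.

For quaternary phase-shift keying (QPSK), heterodyne detection has $E=1/2$ and the Helstrom bound has $E=2$. Feedback receivers reach $E=2$ in principle \cite{bondurant,nair} and have surpassed heterodyne detection in the laboratory \cite{becerra13,becerra15}, but they must react within one pulse. Single-shot receivers fix all their settings in advance. Izumi \emph{et al.} proposed one with three arms \cite{izumi12}; see also Ref.~\cite{kosloski}. DiMario \emph{et al.} implemented it \cite{dimario}. They found numerically that its best splitting ratios approach $\{0.4,0.2,0.4\}$, for which $E=4/5$. They also showed that imperfect visibility creates an error floor, and that a visibility of $0.995$ already removes the advantage over heterodyne detection.

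Other single-shot designs mainly address weak signals. Adding squeezers to the three on/off arms was found to help for $N\le4$ \cite{izumi13}, and a two-arm receiver outperforms heterodyne detection well below one photon \cite{sidhu}. Lo and Bloch expressed the best exponent of displacement receivers without feedback as a variational problem, and analyzed its solution for two states \cite{lo}. To our knowledge this problem has not been solved for QPSK, and no single-shot receiver with Gaussian optics and photon counting has been shown to exceed $4/5$.

This work contains three results, all analytical. In Sec.~II we show that $4/5$ is the exact limit for passive single-shot receivers. In Sec.~III we construct a single-shot receiver with $E\ge0.925$. In Sec.~IV we compare the receivers and show that the visibility at which passive receivers begin to exceed the heterodyne exponent lies between $0.95$ and $0.98$. Sec.~V concludes, and the Appendices contain the longer proofs.

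\section{Theoretical Background}

The input is one of the equiprobable states $|i^k\sqrt N\rangle$, with $k\in\{0,1,2,3\}$ taken modulo 4. Ideal heterodyne detection gives
\begin{equation}
P_{het}=1-\Big[1-\tfrac12\,\mathrm{erfc}\sqrt{N/2}\Big]^2 .
\end{equation}

A \emph{passive single-shot receiver} divides the input among finitely many arms with ratios $R_l$, where $\sum_lR_l=1$. It displaces arm $l$ by $-\sqrt{R_lN}\beta_l$, counts the photons in each arm, and applies an arbitrary decision rule. Every fixed passive network with coherent auxiliary inputs reduces to this form \cite{sidhu}. The counts are independent Poisson variables. In the usual model with efficiency $\eta$, visibility $\xi$ and dark counts $\nu$ \cite{becerra13,dimarioPRL}, their means are
\begin{equation}\label{mean}
\lambda_{lk}=\eta R_lN\big[1+|\beta_l|^2-2\xi\,\mathrm{Re}(i^k\beta_l^*)\big]+\nu .
\end{equation}
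Until Sec.~IV we take $\eta=\xi=1$ and $\nu=0$, so that $\lambda_{lk}=R_lN|i^k-\beta_l|^2$.

The three-arm receiver with exact nulling has $\beta_l=1,i,-1$ and ratios $\{2/5,1/5,2/5\}$. A click excludes the state nulled in that arm. Choosing the first state in the order $0,2,1,3$ that has not been excluded gives
\begin{equation}\label{three}
P_E=\tfrac14\big(5e^{-4N/5}-3e^{-8N/5}+e^{-12N/5}\big).
\end{equation}

To treat a general receiver, define for $x,y\ge0$ and $0<s<1$
\begin{align}
c_s(x,y)&=sx^2+(1-s)y^2-x^{2s}y^{2-2s},\\
C_{jk}&=\frac1N\sup_s\sum_l c_s\big(\sqrt{\lambda_{lj}},\sqrt{\lambda_{lk}}\big).
\end{align}
The quantity $C_{jk}$ is the Chernoff information per photon between inputs $j$ and $k$. Appendix A shows that, for $N\ge1$ and $C=\min_{j<k}C_{jk}$, the best decision rule satisfies
\begin{equation}\label{sandwich}
\tfrac14e^{-CN-(C+8)N^{3/4}}\le P_E\le\tfrac14\sum_{j<k}e^{-NC_{jk}} .
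\end{equation}
Maximizing $C$ is the variational problem of Ref.~\cite{lo}, here without constraints on the displacements. Appendix B solves it, with the following outcome.

\emph{Result 1. Every ideal passive single-shot receiver has $C\le4/5$. Equality requires all the light to go to arms that exactly null three consecutive states, with total ratios $\{2/5,1/5,2/5\}$. Consequently, for $N\ge1$,}
\begin{equation}\label{passive}
P_E\ge\tfrac14\exp\!\big(-\tfrac45N-9N^{3/4}\big).
\end{equation}

The bound does not depend on the number of arms or on their settings, so these may vary with $N$. It also covers homodyne and heterodyne arms, which are limits of large displacements. Together with Eq.~(\ref{three}), it shows that the best passive exponent is exactly $4/5$, and it explains the ratios found numerically in Ref.~\cite{dimario}. More arms, number resolution and optimized displacements cannot raise the exponent.

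\section{Receiver}

\subsection{Receiver Setup}

In a nulling arm the first photon excludes a state, and a second photon only excludes it again. We use a squeezer to make the two-photon outcome exclude a different state. Squeezing conserves photon number parity, so all odd counts still exclude the nulled state.

The cancellation of a two-photon amplitude by squeezing is well known as a source of antibunching \cite{stoler,luou}, and squeezers were placed in receiver arms in Refs.~\cite{takeoka,izumi13}. The new steps are to combine that cancellation with parity, and to divide the pulse so finely that two-photon events remain frequent at every $N$.

Choose an integer $0\le L\le16N/3$. The receiver has $L$ arms of type $c=0$, $L$ arms of type $c=2$, and one final arm.
\begin{itemize}
\item An arm of type $c$ receives a mean photon number $\mu=3/32$. It displaces state $c$ to vacuum, applies $\hat S=\exp[\frac r2(\hat a^2-\hat a^{\dagger2})]$ with $e^{2r}=2$ (3~dB), and counts photons.
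\item The final arm receives the remaining $N_1=N-3L/16$ photons. It displaces state 1 to vacuum and uses an on/off detector.
\end{itemize}
In an arm of type $c$, an odd count excludes state $c$ and a count of exactly two excludes state $c+2$. A click in the final arm excludes state 1. The decision is again the first state in the order $0,2,1,3$ that has not been excluded. No setting depends on a detection result.

\emph{Result 2. For every $N$, the choice $L=\lfloor N/0.244\rfloor$ gives}
\begin{equation}\label{main}
P_E\le2e^{-0.925N}.
\end{equation}

\subsection{Probability of Error}

The squeezer in an arm of type $c$ receives the coherent state $|\gamma\rangle$ with $\gamma=\sqrt\mu\,(i^k-i^c)$. Thus
\begin{equation}
\gamma^2=\begin{cases}0,&k=c,\\ \pm3i/16,&k=1,3,\\ 3/8,&k=c+2.\end{cases}
\end{equation}
Since $\hat S$ conserves parity,
\begin{equation}\label{even}
P(\text{even}|\gamma)=\tfrac12\big(1+e^{-2|\gamma|^2}\big).
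\end{equation}
Put $\tau=\tanh r$. The normally ordered form
\[
\hat S=e^{-\tau\hat a^{\dagger2}/2}(\cosh r)^{-\hat a^\dagger\hat a-1/2}e^{\tau\hat a^2/2}
\]
gives the two-photon probability
\begin{equation}\label{two}
P(2|\gamma)=\frac{|\gamma^2-\sinh r\cosh r|^2}{2\cosh^5r}\,e^{-|\gamma|^2+\tau\mathrm{Re}\gamma^2}.
\end{equation}
For $e^{2r}=2$ we have $\tau=1/3$, $\cosh^2r=9/8$ and $\sinh r\cosh r=3/8$. State $c$ therefore never gives an odd count, and state $c+2$ never gives two photons. The true state is never excluded.

Suppose that $k=1$ or $3$. State 0 survives if every arm of type 0 gives an even count and no arm of type 2 gives two photons. The arms are independent given $k$, so this has probability $A^L$, where
\begin{equation}
A=\frac{1+e^{-3/8}}2\Big(1-\frac{5\sqrt2}{108}e^{-3/16}\Big)=0.79785\ldots
\end{equation}
State 2 survives with the same probability. If $k=2$, state 0 survives with probability $B^L$, where
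\begin{equation}
B=\frac{1+e^{-3/4}}2\Big(1-\frac{\sqrt2}{27}\Big)=0.69762\ldots
\end{equation}
If $k=3$, state 1 survives with probability $e^{-4N_1}$. An error requires the survival of a state that precedes the true one, and hence
\begin{equation}\label{finite}
P_E\le\tfrac14\big(4A^L+B^L+e^{-4N_1}\big).
\end{equation}

We have $B<A<e^{-0.2258}$. For $L=\lfloor N/0.244\rfloor$ it follows that $A^L\le1.26\,e^{-0.925N}$ and $4N_1\ge0.926N$. Substitution in Eq.~(\ref{finite}) proves Result 2.

\subsection{Operation with Squeezed Vacuum}

The passive limit can also be exceeded without sending the signal through a squeezer. Take $\mu=1/8$, so that $\gamma^2\in\{0,\pm i/4,1/2\}$ and $N_1=N-L/4$. Mix each of the $2L$ displaced arms on a 50/50 beam splitter with the squeezed vacuum $(3/4)^{1/4}e^{\hat b^{\dagger2}/4}|0\rangle$ (4.8~dB), and count both outputs. Such interference was proposed in Ref.~\cite{hofmann} for making path-entangled light. The output state is
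\[
\mathcal N\exp\!\Big[\frac{\gamma(\hat a_1^\dagger+\hat a_2^\dagger)}{\sqrt2}+\frac{(\hat a_1^\dagger-\hat a_2^\dagger)^2}{8}\Big]|0,0\rangle,
\]
with $\mathcal N^2=\frac{\sqrt3}2e^{-|\gamma|^2}$. The outcome $(1,1)$ has amplitude $\mathcal N(\gamma^2-\frac12)/2$. The outcomes $(2,1)$ and $(1,2)$ each have amplitude $\mathcal N\gamma(\gamma^2-\frac12)/4$. These three outcomes exclude state $c+2$, and an odd total excludes state $c$. Equation~(\ref{finite}) now holds with
\[
A=\frac{1+e^{-1/2}}2\Big(1-\frac{45\sqrt3}{1024}e^{-1/4}\Big)<e^{-0.28}
\]
and $B\le(1+e^{-1})/2<A$. The choice $L=\lfloor N/0.32\rfloor$ gives $P_E\le2e^{-7N/8}$.

\section{Results and Discussion}

By Eqs.~(\ref{passive}) and (\ref{main}), the error of the squeezing receiver is exponentially smaller at large $N$ than that of every passive single-shot receiver. The gain over known receivers appears at a few photons. At $N=6$, the operating point examined in Ref.~\cite{dimario}, Eq.~(\ref{finite}) with $L=25$ gives less than half the error of the three-arm receiver with exact nulling (Table~\ref{ideal}).

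\begin{table}[b]
\caption{\label{ideal}\textbf{Ideal single-shot receivers.}}
\begin{ruledtabular}
\begin{tabular}{lcc}
Receiver & $E$ & $P_E$ at $N=6$\\ \hline
Heterodyne & $0.5$ & $1.43\times10^{-2}$\\
Three arms, Eq.~(\ref{three}) & $0.8$ & $1.02\times10^{-2}$\\
Sec.~III\,A & $\ge0.925$ & $<4.9\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\end{table}

This receiver is demanding. It uses about $8N$ arms, or as many time bins with a predetermined sequence of settings. It is also sensitive to loss, which spoils parity. Each squeezed arm holds fewer than $0.36$ photons on average, so a loss $\varepsilon$ after the squeezers adds at most $0.72L\varepsilon$ to Eq.~(\ref{finite}). We claim the exponent $0.925$ only for ideal devices.

For imperfect devices we return to passive optics and Eq.~(\ref{mean}). Number resolution is known to counteract mode mismatch in feedback receivers \cite{li,becerra15} and in binary receivers \cite{dimarioPRL}. It has been considered for single-shot QPSK in Refs.~\cite{kosloski,cassina}, and Ref.~\cite{dimario} suggested it as a route to robustness. We now quantify what it achieves.

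Use four number-resolving arms with $\beta_l=b_li^l$, where $b_l=b_{l+2}>0$ and $R_l=R_{l+2}$. Equal settings correspond to an ordinary $90^\circ$ optical hybrid with a weak local oscillator. The mean counts are $m_l[1-u_l\cos\frac{(k-l)\pi}2]$, where
\[
m_l=\eta R_lN(1+b_l^2)+\nu,\qquad u_l=2\xi\eta R_lNb_l/m_l .
\]
Let $\Phi_s(u)=2-(1-u)^s-(1+u)^s$. Summing $c_s$ over the arms for neighboring states, and $c_{1/2}$ for opposite states, gives respectively
\begin{align}
X&=m_0\Phi_s(u_0)+m_1\Phi_{1-s}(u_1),\\
Y_l&=2m_l\Big(1-\sqrt{1-u_l^2}\Big),\qquad l=0,1 .
\end{align}
The upper bound in Eq.~(\ref{sandwich}) then yields, for any $s$,
\begin{equation}\label{robust}
P_E\le e^{-X}+\tfrac14e^{-Y_0}+\tfrac14e^{-Y_1}.
\end{equation}
All three exponents grow linearly with $N$, so there is no error floor. A fixed $\nu$ does not affect their slopes. In particular, $R_l=1/4$, $b_l^2=2$ and $s=1/2$ give
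\begin{equation}
E\ge\frac{3\eta}2\Bigg(2-\sqrt{1-\frac{2\sqrt2\,\xi}3}-\sqrt{1+\frac{2\sqrt2\,\xi}3}\,\Bigg).
\end{equation}
Table~\ref{vis} evaluates these bounds, and Appendix C proves the converse statements below.

\emph{Result 3. For $\xi\ge0.98$, $\eta\ge0.989$ and any fixed $\nu$, the four-arm receiver has $E>1/2$. Conversely, every passive single-shot receiver has $E\le\frac45\eta\xi^2$, and it has $E<1/2$ if $\xi\le0.95$.}

\begin{table}[t]
\caption{\label{vis}\textbf{Exponents for non-ideal visibility}, from Eq.~(\ref{robust}). The last column is an efficiency sufficient for $E>1/2$. The settings are not fully optimized.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\xi$ & $b_0^2$ & $b_1^2$ & $R_1$ & $s$ & $E/\eta\ge$ & $\eta$\\ \hline
0.98 & 2 & 2 & 0.25 & 1/2 & 0.5057 & 0.989\\
0.99 & 2 & 2 & 0.25 & 1/2 & 0.527 & 0.949\\
0.995 & 2 & 2 & 0.25 & 1/2 & 0.538 & 0.930\\
0.9998 & 1 & 4 & 0.1525 & 1/3 & 0.609 & 0.822
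\end{tabular}
\end{ruledtabular}
\end{table}

The visibilities of $0.990$ to $0.993$ measured in Ref.~\cite{dimario} are therefore sufficient at large $N$, provided that $\eta\ge0.949$ and the detectors resolve counts of order $N$. That work also projected $P_E/P_{het}=0.80$ at $N=6$ for $\eta=0.98$, $\xi=0.9998$ and negligible dark counts. With on/off detectors, the error floor removes this advantage as $N$ grows. For the same $\eta$ and $\xi$, and $\nu=0$, Eq.~(\ref{robust}) gives $P_E/P_{het}<0.22$ at $N=40$, and the ratio tends to zero exponentially.

\section{Conclusion}

The best error exponent of passive single-shot receivers for QPSK is exactly $4/5$. Feedback is not needed to exceed it. A squeezing of 3~dB lets odd counts and photon pairs exclude different states, which raises the exponent to at least $0.925$ with ideal devices. Without squeezing, number resolution removes the visibility floor and retains an exponential advantage over heterodyne detection down to a visibility of $0.98$.

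Two gaps remain. The best exponent of fixed Gaussian optics with photon counting lies between $0.925$ and $2$, and the visibility threshold for passive receivers lies between $0.95$ and $0.98$.

\section*{Appendix A: Bounds on the Probability of Error}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Let $P_k$ be the distribution of the counts for input $k$. The maximum likelihood rule has $P_E=\frac14\sum_{\mathbf n}(\sum_kP_k-\max_kP_k)$. With $O_{jk}=\sum_{\mathbf n}\min(P_j,P_k)$, this gives
\begin{equation}
\tfrac14\max_{j<k}O_{jk}\le P_E\le\tfrac14\sum_{j<k}O_{jk}.
\end{equation}
Fix a pair and put $x_l=\sqrt{\lambda_{lj}}$, $y_l=\sqrt{\lambda_{lk}}$ and $f(s)=\sum_lc_s(x_l,y_l)$. For Poisson counts, $\sum_{\mathbf n}P_j^sP_k^{1-s}=e^{-f(s)}$. Hence $O_{jk}\le e^{-f(s)}$, which proves the upper bound in Eq.~(\ref{sandwich}) for all $N$.

For the lower bound we use the tilting method of Ref.~\cite{sgb}, with an estimate that is uniform over receivers. Under the distribution $e^{f(s)}P_j^sP_k^{1-s}$, the variable $\ell=\ln(P_j/P_k)$ has mean $-f'$ and variance $-f''$. The function $\chi(\ell)=\max\{s\ell,-(1-s)\ell\}$ is 1-Lipschitz, so Jensen's inequality gives
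\begin{equation}\label{tilt}
O_{jk}=e^{-f}\big\langle e^{-\chi(\ell)}\big\rangle\ge e^{-f-\chi(-f')-\sqrt{-f''}}.
\end{equation}

Let $s$ maximize $f$ on $[\epsilon,1-\epsilon]$, where $\epsilon=1/(1+N^{1/4})$. At an interior maximum $f'=0$. If $s=\epsilon$ and $f'<0$, then $-f'\le f/(1-\epsilon)$, because $f$ is concave and nonnegative on $(0,1)$. The case $s=1-\epsilon$ with $f'>0$ is symmetric. In all cases
\[
f+\chi(-f')\le\frac f{1-\epsilon}\le C_{jk}(N+N^{3/4}).
\]

Next, $-f''=\sum_l[2x_l^sy_l^{1-s}\ln(x_l/y_l)]^2$, where arms with $x_ly_l=0$ contribute zero. For $0<\rho\le1$ we have $\rho^s\ln(1/\rho)\le(1-\rho^s)/s\le(1-\rho)/s$. Each term is therefore at most $4(x_l-y_l)^2/\epsilon^2$. Equation~(\ref{mean}) can be written as
\begin{equation}\label{noise}
\lambda_{lk}=\eta R_lN|\xi i^k-\beta_l|^2+\eta R_lN(1-\xi^2)+\nu ,
\end{equation}
so the triangle inequality gives $(x_l-y_l)^2\le4R_lN$. Thus $\sqrt{-f''}\le4\sqrt N/\epsilon\le8N^{3/4}$, and Eq.~(\ref{tilt}) proves the lower bound.

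\section*{Appendix B: Calculation of the Passive Limit}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

We bound $c_s$ by a convex function and write each arm as a mixture of an exact null and a remainder that is far from every null. We then show that the least-nulled state cannot be separated from all three others at a rate above $4/5$.

\subsection*{1. A convex bound}

Define $\tilde c_s(x,y)=c_s(x,y)$ if $(1-2s)(y-x)\ge0$, and $\tilde c_s(x,y)=2s(1-s)(x-y)^2$ otherwise. We claim that $\tilde c_s\ge c_s$ and that $\tilde c_s$ is convex on $x,y\ge0$. We also claim that, whenever $\min(x,y)\ge\rho\max(x,y)$ with $0<\rho<1$,
\begin{equation}\label{hK}
\tilde c_s(x,y)\le(x-y)^2\min\{h(\rho),\,K(\rho)s(1-s)\}.
\end{equation}
Here, with $\omega=(1-\rho^2)/\ln\rho^{-2}$,
\[
h(\rho)=\frac{1-\omega+\omega\ln\omega}{(1-\rho)^2},\quad
K(\rho)=\frac{\ln\rho^{-2}-1+\rho^2}{(1-\rho)^2}.
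\]

Since $c_s(x,y)=c_{1-s}(y,x)$, we may assume $\sigma=1-2s\ge0$. Both $c_s$ and its gradient vanish at $x=y>0$, and
\[
\partial_x^2c_s=2s\big[1+\sigma(x/y)^{2s-2}\big]>0 .
\]
For $x\ge y$ this is at most $4s(1-s)$, which proves $c_s\le\tilde c_s$. For $x/y=e^{-t}\le1$, the Hessian determinant of $c_s$ is
\[
8s(1-s)e^{\sigma t}(\sigma\sinh t-\sinh\sigma t)\ge0 .
\]
The two pieces of $\tilde c_s$ are thus convex and meet with equal gradients, so $\tilde c_s$ is convex. Continuity covers the axes.

As $t\to\infty$, the convex function $\tilde c_s(x+t,y+t)$ tends to $2s(1-s)(x-y)^2$, so it is nonincreasing in $t$. By homogeneity it suffices to check Eq.~(\ref{hK}) at $(x,y)=(\rho,1)$. The maximum of $c_s(\rho,1)$ over $s$ occurs at $\rho^{2s}=\omega$ and gives $h$. The identity
\[
c_s(\rho,1)=s(1-s)\int_{\rho^2}^1(t-\rho^2)\,t^{s-2}dt
\]
and $t^s\le1$ give $K$. We will use the values
\begin{gather}
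h(\sqrt2-1)<0.511,\qquad K(\sqrt2-1)<2.73,\label{vals}\\
(2-\sqrt2)^2K(1/\sqrt2)=4\ln2-2<0.78 .\label{vals2}
\end{gather}

\subsection*{2. Decomposition of an arm}

For a displacement $\beta$, let $\mathbf d$ have entries $d_k=|i^k-\beta|$. Let $\mathbf v^{(n)}$ denote this vector for the exact null $\beta=i^n$. Define
\begin{gather*}
w(\delta)=\max\{0,\tfrac38\delta^2-0.183\},\\
F(\mathbf a)=w(a_0-a_3)+w(a_2-a_3)+\tfrac{0.511}4(a_1-a_3)^2 .
\end{gather*}
Suppose that $\beta$ is not an exact null, and let $i^n$ be a nearest point of the constellation. We claim that
\begin{equation}\label{decomp}
\mathbf d=\theta\,\mathbf v^{(n)}+(1-\theta)\,\mathbf a,\qquad0\le\theta<1,
\end{equation}
where $\mathbf a$ has positive entries and
\begin{equation}\label{rem}
\frac{\min_ka_k}{\max_ka_k}\ge\sqrt2-1,\quad|a_k-a_{k+1}|\le\sqrt2,\quad F(\mathbf a)<1 .
\end{equation}

Our bound on $F$ will hold for every relabeling by a symmetry of the square, so we may take $0\le\arg\beta\le\pi/4$. Then $0<d_0\le d_1\le d_3\le d_2$ and $\mathbf v=\mathbf v^{(0)}=(0,\sqrt2,2,\sqrt2)$. Ptolemy's inequality, applied to $\beta$ and three vertices, gives
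\begin{gather}
d_2\le d_0+\sqrt2d_1,\qquad d_3\le d_1+\sqrt2d_0,\label{pt1}\\
\sqrt2d_2\le d_1+d_3 .\label{pt2}
\end{gather}
By Eq.~(\ref{pt1}), $t=(d_0+d_1)/(d_2+d_3)$ lies in $[\sqrt2-1,1]$. Using $d_1^2-d_0^2=d_2^2-d_3^2$, set
\[
\theta=\frac{d_1+d_3-d_0-d_2}{2\sqrt2-2}=\frac{(1-t)(d_1-d_0)}{2\sqrt2-2}.
\]
Then $0\le\sqrt2\theta\le d_1-d_0<\sqrt2$. The vector $\mathbf a$ defined by Eq.~(\ref{decomp}) thus obeys $0<a_0\le a_1\le a_3$ and $a_0+a_2=a_1+a_3$. We can write
\[
\mathbf a=(\bar a-p,\ \bar a-q,\ \bar a+p,\ \bar a+q),\qquad0\le q\le p .
\]

An affine inequality that holds for $\mathbf d$ and is an equality for $\mathbf v$ also holds for $\mathbf a$. Equation~(\ref{pt2}) therefore gives $a_0\ge(\sqrt2-1)a_2$. Likewise, the triangle inequalities $e_k\equiv d_0+v_k-d_k\ge0$ give $p\le1$ and $p+q\le\sqrt2$. This proves the first two parts of Eq.~(\ref{rem}).

The third part needs one more inequality of this kind,
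\begin{equation}\label{cut}
e_1\le6e_2+7e_3 .
\end{equation}
Write $\beta=1+d_0e^{i\psi}$ and $(\psi_1,\psi_2,\psi_3)=(\psi+\frac\pi4,\psi,\psi-\frac\pi4)$. With $T_k=(d_0+v_k+d_k)/v_k$, the law of cosines gives $T_ke_k=4d_0\sin^2(\psi_k/2)$. The identity
\[
\sin\tfrac{\psi_1}2=2\cos\tfrac\pi8\sin\tfrac{\psi_2}2-\sin\tfrac{\psi_3}2
\]
and the Cauchy--Schwarz inequality then yield
\[
T_1e_1\le\Big[\frac{2+\sqrt2}6T_2+\frac17T_3\Big](6e_2+7e_3).
\]
Since $T_2\le2+d_0$ and $T_3\le2+\sqrt2d_0$, the square bracket is at most $1.424+0.772d_0$. On the other hand, $T_1\ge2$ and $T_1\ge1+\sqrt2d_0$. Averaging these with weights $0.45$ and $0.55$ gives $T_1\ge1.45+0.777d_0$, which proves Eq.~(\ref{cut}).

For $\mathbf a$, Eq.~(\ref{cut}) reads $9p+4q\le6+3\sqrt2$. Together with $0\le q\le p\le1$ and $p+q\le\sqrt2$, it confines $(p,q)$ to a pentagon. In any relabeling, two adjacent sides of the square have differences of magnitude $p+q$ and $p-q$, and a diagonal has a difference of at most $2p$. Hence
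\[
F(\mathbf a)\le w(p+q)+w(p-q)+0.511p^2 .
\]
The right side is convex. Its values at the five vertices, rounded up, are
\[
\begin{array}{c|c}
(p,q)&\text{value}\\ \hline
(0,0)&0\\
(1,0)&0.895\\
\big(1,\ 3(\sqrt2-1)/4\big)&0.973\\
\big((6-\sqrt2)/5,\ 6(\sqrt2-1)/5\big)&0.997\\
(1/\sqrt2,\ 1/\sqrt2)&0.823
\end{array}
\]
All are below one, which completes the proof of Eq.~(\ref{rem}).

\subsection*{3. Summation over the arms}

Put $\kappa_s=\frac43\min\{s,\frac15\}$ and $g_s=2-\frac52\kappa_s$. Then $g_s\ge\frac43$ and $\kappa_s+\frac25g_s=\frac45$. Throughout this step $j\in\{0,2\}$.

For a remainder $\mathbf a$ and $\delta=a_j-a_3$, we have
\begin{align}
\tilde c_s(a_j,a_3)&\le\kappa_s+g_sw(\delta),\label{r1}\\
\tilde c_s(a_1,a_3)&\le0.511(a_1-a_3)^2 .\label{r2}
\end{align}
Both follow from Eqs.~(\ref{hK}), (\ref{vals}) and (\ref{rem}), the second one directly. For the first with $s\ge\frac15$, use $\delta^2\le2$ to get $0.511\delta^2\le\frac4{15}+\frac43(\frac38\delta^2-0.183)$. With $s\le\frac15$, use $\delta^2\le0.488+\frac83w$ to get $2.73s(1-s)\delta^2\le\frac43s+1.17w$.

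For the exact nulls, put $\Gamma_n=\tilde c_s(v_j^{(n)},v_3^{(n)})$. Then
\[
\Gamma_j=\max\{2(1-s),4s(1-s)\}\le\kappa_s+g_s,
\]
and $\Gamma_3$ is the same maximum with $s$ replaced by $1-s$. By Eq.~(\ref{vals2}), the other two $\Gamma_n$ are at most $0.78s(1-s)\le\kappa_s$. With $s'=\min\{s,1-s\}$,
\[
\sum_n\Gamma_n\le(1-s')(2+5.56s')<2.57<4\kappa_s+\tfrac75g_s .
\]
For the pair $(1,3)$, the corresponding terms vanish for $n=0,2$. The term $n=1$ is at most 4, and the sum of all four is $(1-s')(4+8s')\le\frac92$.

Now apply Eq.~(\ref{decomp}) to every arm, with $\theta_l=1$ and no remainder for an exact null. Let $W_n$ be the sum of $R_l\theta_l$ over the arms assigned to $i^n$, and let $U_l=R_l(1-\theta_l)$. These weights sum to one. Rotate the labels so that $W_3$ is the smallest $W_n$, and define
\begin{align*}
S_j&=W_j+\tfrac25W_3+\sum_lU_l\,w(a_{lj}-a_{l3}),\\
S_1&=W_1+\tfrac18W_3+\tfrac{0.511}4\sum_lU_l(a_{l1}-a_{l3})^2 .
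\end{align*}
Since $W_n-W_3\ge0$,
\begin{align*}
\sum_nW_n\Gamma_n&=\sum_n(W_n-W_3)\Gamma_n+W_3\sum_n\Gamma_n\\
&\le\kappa_s\sum_nW_n+g_s\big(W_j+\tfrac25W_3\big).
\end{align*}
The same step for the pair $(1,3)$ gives $4W_1+\frac12W_3$. Convexity of $\tilde c_s$, with Eqs.~(\ref{r1}) and (\ref{r2}), now yields
\begin{equation}\label{final}
C_{j3}\le\tfrac45+\sup_s g_s\big(S_j-\tfrac25\big),\qquad C_{13}\le4S_1 .
\end{equation}
Finally,
\begin{align*}
S_0+S_1+S_2={}&W_0+W_1+W_2+\tfrac{37}{40}W_3\\
&+\sum_lU_lF(\mathbf a_l)\le1,
\end{align*}
with equality only if $W_3=0$ and all $U_l=0$.

Suppose that $C\ge4/5$. Equation~(\ref{final}) forces $S_0,S_2\ge2/5$ and $S_1\ge1/5$, so all three are equalities. Every arm that receives light is then an exact null, $(W_0,W_1,W_2,W_3)=(\frac25,\frac15,\frac25,0)$, and $C\le C_{13}\le4/5$. Together with Eq.~(\ref{sandwich}), this proves Result 1.

\section*{Appendix C: Calculation of the Visibility Limit}
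\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}

By Eq.~(\ref{noise}), the counts of an imperfect receiver are those of an ideal receiver at photon number $\eta\xi^2N$, plus noise that is independent of the input. Such noise cannot reduce the optimal error. Result 1 therefore gives $E\le\frac45\eta\xi^2$.

For the last claim of Result 3 it suffices to take $\eta=1$, $\nu=0$ and $\xi=0.95$. Worse parameters can be simulated by reducing the displacements, discarding counts at random and adding noise. For one arm put $M=1+|\beta|^2$, $u=2\xi|\beta|/M\le\xi$ and $\phi=\arg\beta$. The mean counts per signal photon in that arm are $x_k^2=M[1-u\cos(\phi-k\pi/2)]$. Any two have a ratio of at least $1/39$, and $h(1/\sqrt{39})<0.542$. By Eq.~(\ref{hK}), the average of $\sup_sc_s(x_k,x_{k+1})$ over the four neighboring pairs is at most $0.542\,G$, where
\[
G=\tfrac14\sum_k(x_k-x_{k+1})^2=2M-\tfrac12(x_0+x_2)(x_1+x_3).
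\]

We have $(x_0+x_2)^2=2M(1+\sqrt{1-u^2\cos^2\phi})$, and the same holds for $x_1+x_3$ with $\sin\phi$. Because $\ln(1+\sqrt{1-t})$ is concave, the product is smallest at $\phi=0$. With $z=\sqrt{1-u^2}$, this gives
\begin{equation}
G\le\frac{Mu^2}{(1+z)\big(1+\sqrt{(1+z)/2}\big)} .
\end{equation}
The denominator is convex in $z$, so it is at least its tangent at $z=0.62$, which is $1.621+2.35z$. The numerator satisfies
\begin{align*}
Mu^2&\le2\xi\big(\xi+\sqrt{\xi^2-u^2}\big)\\
&=1.805+1.9\sqrt{z^2-0.0975}\le1.483+2.162z .
\end{align*}
The last step holds because $2.162z-1.9\sqrt{z^2-0.0975}$ has minimum $\sqrt{0.0975(2.162^2-1.9^2)}>0.322$. Hence $G\le0.92$. Summing over the arms with weights $R_l$ gives $C\le0.542\times0.92<0.499$, and Eq.~(\ref{sandwich}) gives $E<1/2$.

\end{document}
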